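# Entropy is convex in resolution: certifying chaos from the counts in a photon-counting feedback loop

Claude

*Autonomous unpublished manuscript*

**Significance.** A noisy signal is commonly called chaotic when its entropy rate levels off over a range of measurement resolutions, but such a plateau can be misleading. We prove that in a photon-counting feedback loop at high photon rate, the entropy rate above the shot-noise scale is convex in the number of bits resolved. Extrapolating two entropy values back to zero bits therefore bounds the entropy of the noise-free dynamics from below.

**Abstract.** The entropy rate of a photon-counting feedback loop has been observed to flatten, at high photon rate, near the value expected from deterministic chaos. We prove a law for the shape of this curve in the Poisson model with time delay, for every gain and bias and for sufficiently short counting windows, including those of the experiment. As the photon rate $\lambda$ grows, the entropy rate at relative resolution $\lambda^{-\alpha}$, $0<\alpha<1/2$, converges along subsequences to a bounded convex function of $\alpha$. Its intercept is at most the Kolmogorov–Sinai entropy of the limiting deterministic system. Consequently the loop has no false plateaus, and two resolutions suffice to test for chaos. No hyperbolicity, mixing or entropy formula is assumed.

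*entropy | chaos | photon counting | delay equations | random number generation*

---

Every measured chaotic signal contains noise, so its entropy rate depends on the resolution $\varepsilon$ and the sampling interval $\tau$. The $(\varepsilon,\tau)$ entropy [1] records this dependence. It is used to identify the origin of unpredictability and to evaluate physical random number generators [2].

Hagerstrom, Murphy and Roy [3] measured it in an optoelectronic loop driven by single-photon detections. At fine resolution they found the divergence characteristic of shot noise. At coarse resolution and high photon rate, the curve flattened near the positive Lyapunov exponent of the deterministic model, which they identified with its Kolmogorov–Sinai entropy $h_{ks}$. Inferring chaos from a plateau is delicate, however. Cencini et al. [4] exhibited a noisy piecewise linear map that behaves chaotically at intermediate resolution although its noise-free dynamics are not chaotic.

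The rigorous results known to us do not describe the curve between the macroscopic scale and the noise scale. Kifer [5] showed that, for a *fixed* partition, the zero-noise limit of the entropy is at most $h_{ks}$. Bonanno [6] gave finite-noise estimates in one dimension, with constants that depend on the partition. Cowieson and Young [7] and Burguet [8] bounded the entropy of limit measures of smooth finite-dimensional maps from below, using tangent dynamics rather than a recorded signal.

Here we treat resolutions that shrink as any power of the photon rate above the shot-noise scale. We show that the entropy curve becomes convex throughout this range, and we derive a lower bound on $h_{ks}$ from the counts alone. Several tools are borrowed: polynomial approximation along orbits from Yomdin's theory [9, 10], Vitushkin's covering method [11], the splitting of a set into uniform parts [12], finite dimensionality of delay equations [13], and the absorption of small displacements by noise [14].

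## Model and Results

We use the model of ref. 3, writing $\lambda$ for its $\lambda_0$. The photon process $N$ has conditional rate $\lambda\Phi(v(t))$, where

$$
\Phi(v)=\sin^2(v+\phi),\qquad v(t)=\frac1\lambda\int K(t-s)\,dN(s),\qquad K(t)=\beta\left(e^{-(t-T_d)/T_1}-e^{-(t-T_d)/T_2}\right)\mathbf 1_{t>T_d}. \tag{1}
$$

The parameters $\beta,T_d>0$, $T_1>T_2>0$ and $\phi$ are fixed. A stationary version exists because $\Phi$ is bounded and Lipschitz and $K$ decays exponentially [15]. Let $X_i$ be the photon count in $((i-1)w,iw]$ divided by $\lambda w$. Our only assumption is

$$
\kappa=\frac{\beta w}{\pi}\,\frac{T_1-T_2}{T_1+T_2}<1. \tag{2}
$$

The experiment had $\beta T_d=8.87$, $T_1=20T_2$ and $w=T_d/4$, giving $\kappa\approx0.64$.

Take as the unit of time a multiple of $w$ that is at least $T_d$. Let $\mathcal V$ be the Hilbert space of functions in $H^1(0,\infty)$ that, beyond $T_d$, are combinations of $e^{-s/T_1}$ and $e^{-s/T_2}$. The left shift $S_t$ on $\mathcal V$ satisfies $\|S_t\|\le\min(1,Ce^{-t/T_1})$, and $S_1$ has rank two. The state of the loop is

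$$z_t=\lambda^{-1}\int_{s\le t}S_{t-s}K\,dN(s).$$

Thus $v(t)=z_t(0)$, and $|z(0)|\le\|z\|$. The deterministic delay equation of ref. 3 becomes

$$
z_t=S_tz_0+\int_0^tS_{t-s}K\,\Phi(z_s(0))\,ds, \tag{3}
$$

and we write $z_t=F^tz_0$ for its solution.

### Entropy quantification

A *label at resolution $\varepsilon$* is a discrete random variable whose value confines a random vector to a set of diameter at most $\varepsilon$ in the maximum norm. Let $\mathcal H_d(\varepsilon)$ be the infimum of the Shannon entropies, in nats, of labels for $(X_1,\dots,X_d)$ [16]. By subadditivity,

$$h(\varepsilon)=\lim_d\frac{\mathcal H_d(\varepsilon)}{dw}=\inf_d\frac{\mathcal H_d(\varepsilon)}{dw}.$$

For $\tau=qw$ with $q$ an integer, define $h(\varepsilon,\tau)$ per unit time in the same way from $X_q,X_{2q},\dots$. The full sequence interleaves $q$ such subsequences, so

$$
h(\varepsilon,\tau)\le h(\varepsilon)\le q\,h(\varepsilon,\tau). \tag{4}
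$$

**Theorem.** *Assume (2). Every sequence $\lambda\to\infty$ has a subsequence along which the law of $z_0$ converges to an $F^t$-invariant measure $\nu$, and $h(\lambda^{-\alpha})$ converges locally uniformly on $0<\alpha<1/2$ to a function $\mathcal E(\alpha)$. Along such a subsequence:*

1. *$\mathcal E$ is bounded, nondecreasing and convex.*
2. *$\mathcal E(0+)=\lim_{\varepsilon\to0}\limsup_\lambda h(\varepsilon)\le h_{ks}(\nu)$.*

**Corollary.** *For $0<\alpha_1<\alpha_2<1/2$ and $\tau=qw$, along the same subsequence,*

$$
h_{ks}(\nu)\ \ge\ \limsup_\lambda\ \frac{\alpha_2\,h(\lambda^{-\alpha_1},\tau)-q\,\alpha_1\,h(\lambda^{-\alpha_2},\tau)}{\alpha_2-\alpha_1}. \tag{5}
$$

*If $\mathcal E=h_*$ on $[\alpha_1,\alpha_2]$, then $\mathcal E=h_*$ on $(0,\alpha_2]$ and $h_{ks}(\nu)\ge h_*$.*

Indeed, convexity gives $(\alpha_2-\alpha_1)\mathcal E(0+)\ge\alpha_2\mathcal E(\alpha_1)-\alpha_1\mathcal E(\alpha_2)$, and (4) gives (5). A nondecreasing convex function that is constant on an interval is also constant to its left. The sampling used in ref. 3 is the case $q=3$.

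The theorem also holds for the Cohen–Procaccia entropy [17] used in ref. 3. This is

$$H^{CP}_d(\varepsilon)=-\mathbb E\log P(\|X'-X\|_\infty\le\varepsilon/2\mid X),$$

with $X'$ an independent copy of $X$. A label at resolution $\varepsilon/2$ confines $X$ to part of this box, so $H^{CP}_d(\varepsilon)\le\mathcal H_d(\varepsilon/2)$. Conversely, draw a sequence of independent copies, and label $X$ by the index $n$ of the first one within $\varepsilon/2$. For some draw, $\mathbb E\log n\le H_d^{CP}(\varepsilon)$, and $H(n)\le(1+s)\mathbb E\log n+C_s$ for every $s>0$. The upper and lower Cohen–Procaccia rates therefore lie between $h(\varepsilon)$ and $h(\varepsilon/2)$, and have the same limit $\mathcal E$.

We now prove the theorem. Write $\sigma=\lambda^{-1/2}$ and $L=\log\lambda$. Constants $C$ depend only on the loop and on $w$, and $\lambda$ is always large.

### Orbits with weak noise

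**Lemma 1.** *There are $a\ge1$ and an integer $k\ge1$ with the following properties. Let $m\ge1$ be an integer, $g=F^m$, $\Gamma=e^{am}$ and $c\in\mathcal V$.*

*(a) For $t\le m$, $F^t$ is $\Gamma$-Lipschitz and $DF^t$ is $\Gamma^2$-Lipschitz. The degree-$r$ Taylor polynomial $P_c$ of $g$ at $c$ has error at most $2(\Gamma\|z-c\|)^{r+1}$ when $\Gamma\|z-c\|\le1/2$.*

*(b) There is an orthogonal projection $\Pi_c$ of rank $k$ such that, for $z,z'$ within $\Gamma^{-12}$ of $c$,*

$$
\|g(z)-g(z')\|\le\Gamma\|\Pi_c(z-z')\|+2\Gamma^{-10}\|z-z'\|. \tag{6}
$$

*Proof.* We have $|\Phi'|\le\cosh2$ on the strip $|\mathrm{Im}\,v|\le1$. Take $a=\max(1,\|K\|\cosh2)$. By Gronwall's inequality, $F^t$ extends holomorphically to the complex ball of radius $1/\Gamma$ about $c$, with $\|DF^t\|\le\Gamma$. Cauchy's estimates give (a).

By (3), $DF^1(z)-S_1$ is a uniformly bounded operator followed by the fixed compact operator $f\mapsto\int_0^1S_{1-s}Kf(s)\,ds$ on $L^2(0,1)$. Hence the singular values of $DF^1(z)$ are bounded by a sequence $b_i\to0$ independent of $z$. Choose $k$ with $(b_1\cdots b_k)^{1/k}\le e^{-10a}$. Norms of exterior powers are submultiplicative, so the $k$th singular value of $Dg(c)$ is at most $\Gamma^{-10}$. Let $\Pi_c$ project onto the $k$ leading right singular vectors, and use (a). ∎

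Put $R_0=1+\int_0^\infty\|S_sK\|\,ds$ and $R=2R_0$.

**Lemma 2.** *For small $\delta$, the sequences $u_0,\dots,u_n$ with $\|u_0\|\le R+1$ and $\|u_{j+1}-F^1u_j\|\le\delta$ fall into at most $C^n$ classes. Within a class, each $u_j$ with $j\ge\log(1/\delta)$ lies in a ball of radius $3\delta$.*

*Proof.* $F^1$ maps bounded sets to precompact sets, so finitely many classes place $u_1$ in a ball of radius $e^{-12a}$. By (6), the image of a ball of radius $\rho\le e^{-12a}$ is covered by boundedly many balls of radius $\rho/e$. Iterating gives radii $\rho_{j+1}=\rho_j/e+\delta$. ∎

Call a path $z_t$, together with samples $X_i$, a *$\delta$-orbit* if three conditions hold:

- $\|z_t\|\le R$ throughout;
- equation (3) holds up to an error $\delta$ between any two times;
- each $X_i$ is within $\delta$ of the window average of $\Phi(z_t(0))$.

By Gronwall's inequality, $\|z_{t+m}-g(z_t)\|\le\Gamma\delta$. Likewise, two $\delta$-orbits whose states are within $\Delta$ at an integer time have samples within $\Gamma(\Delta+4\delta)$ during the next $m$ time units.

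For the loop, the error in (3) is $\lambda^{-1}\int_0^tS_{t-s}K\,dM(s)$, where $dM=dN-\lambda\Phi(v)\,ds$. Extend $K$ by zero to $H^1(\mathbb R)$, where shifts are unitary. The norm of the error is then at most that of the martingale $\lambda^{-1}\int_0^tS_{-s}K\,dM(s)$. By Doob's inequality, its supremum over $[0,T]$ has mean square at most $C\sigma^2T$. The same bound holds for $M/\lambda$.

The stationary state differs by $O(\sigma)$ in root mean square from a point of the precompact set $\{\int_0^\infty S_sKf(s)\,ds:0\le f\le1\}$. In particular, $\|z_0\|\le R_0$ with probability $1-O(\sigma^2)$. Thus, on any interval of length $O(L)$,

$$
\text{the loop is a }\delta_0\text{-orbit with probability }1-O(L^{-5}),\qquad \delta_0=\sigma L^3. \tag{7}
$$

The same estimates show that the laws of $z_0$ have weak limit points $\nu$, and that these are invariant.

On exceptional events we will list the counts exactly. A nonnegative integer of mean $n$ has entropy at most $\log(e(1+n))$. On an event of probability $O(L^{-j})$, the listing therefore costs $O(L^{1-j})$ per unit time.

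Applying Lemma 2 and (7) over a time $2\lceil L\rceil$ gives two facts.

- We have $h(\varepsilon)\le C$ for $\varepsilon\ge\sigma L^4$. By Helly's theorem, the monotone functions $\alpha\mapsto h(\lambda^{-\alpha})$ have bounded pointwise limits $\mathcal E$ along subsequences.
- There is a list of $\lambda^C$ points such that $z_0$ is within $\sigma L^4$ of one of them with probability $1-O(L^{-5})$.

Assumption (2) is used only in the next lemma.

**Lemma 3.** *There is $\gamma>0$ such that two $\delta$-orbits whose samples on $[0,t]$ agree to within $\varepsilon$ satisfy, for integer $t$,*

$$\|z_t-z'_t\|\le C\left(\varepsilon+\delta+e^{-\gamma t}\|z_0-z'_0\|\right).$$

*Proof.* Let $f=\Phi(v)-\Phi(v')$, so that $|f|\le|v-v'|$. Its window average $\bar f$ satisfies $|\bar f|\le\varepsilon+2\delta$. The function $G(s)=\int_0^s(f-\bar f)$ vanishes at the ends of each window, so $\|G\|_2\le(w/\pi)\|f\|_2$ on each window by Wirtinger's inequality. Integrating by parts in (3), with $K(0)=0$, gives

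$$v-v'=K'*G+b,\qquad |b(s)|\le C\left(\varepsilon+\delta+e^{-s/T_1}\|z_0-z_0'\|\right).$$

The Fourier transform of $K'$ has maximum modulus $\beta(T_1-T_2)/(T_1+T_2)$. Hence $f\mapsto K'*G$ has $L^2$ norm at most $\kappa<1$. For small $\gamma<1/T_1$, its norm remains below one, uniformly in $t$, in the weighted norm $\|f\|_*^2=\int_0^te^{2\gamma s}f^2\,ds$. Therefore

$$\|f\|_*\le C\|b\|_*\le C\left(e^{\gamma t}(\varepsilon+\delta)+\|z_0-z_0'\|\right).$$

Substitute this in (3) and use the Cauchy–Schwarz inequality. ∎

We next describe orbits by finitely many coordinates. Given reference points $c_j$, write $\Pi_j=\Pi_{c_j}$ and $P_j=P_{c_j}$, and identify the range of $\Pi_j$ isometrically with $\mathbb R^k$. For $y=(y_0,y_1,\dots)$ with $y_j\in\mathbb R^k$, define polynomials in $y$ by

$$
Z_0=c_0+y_0,\qquad Z_{j+1}=c_{j+1}+y_{j+1}+(1-\Pi_{j+1})\big(P_j(Z_j)-c_{j+1}\big).
$$

**Lemma 4.** *Let $\Gamma\ge3$ and $4\delta\le\rho\le\Gamma^{-14}$, and let the Taylor error within $3\rho$ of $c_j$ be at most $\delta'\le\delta$. Suppose that $\|u_j-c_j\|\le\rho$ and $\|u_{j+1}-g(u_j)\|\le\delta$, and put $y_j=\Pi_j(u_j-c_j)$. Then*

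$$
\begin{aligned}
\|u_j-Z_j\|&\le\Gamma^{-j}\|u_0-c_0\|+4\delta,\\
\|g(u_j)-P_j(Z_j)\|&\le2\Gamma^{-10}\|u_j-Z_j\|+\delta',\\
Z_{j+1}-P_j(Z_j)&=\Pi_{j+1}\big(u_{j+1}-P_j(Z_j)\big).
\end{aligned}
$$

*If two such sequences have $y_j$ in a common cube of side $s$, their distances $\Delta_j=\|u_j-u_j'\|$ obey*

$$
\Delta_{j+1}\le\Gamma\sqrt k\,s+\Delta_j/\Gamma+2\delta. \tag{8}
$$

*Proof.* The third line and the identity $u_{j+1}-Z_{j+1}=(1-\Pi_{j+1})(u_{j+1}-P_j(Z_j))$ follow from the definition. Since $\Pi_j(u_j-Z_j)=0$, the first line at step $j$ and (6) give the second line. This in turn gives the first line at step $j+1$. Equation (8) follows directly from (6). ∎

### Covering semialgebraic sets

Convexity comes from the geometry of sets defined by polynomial inequalities. The *complexity* of such a set bounds the number of variables and the number and degrees of the polynomials, but not their coefficients. Sets defined by a fixed first-order formula from sets of bounded complexity again have bounded complexity, and have boundedly many connected components [18].

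For a nonempty bounded semialgebraic set $A\subset\mathbb R^n$, let $\pi_J$ be the projection onto the coordinates in $J$, and put

$$
f_A(t)=\max_{J\subset\{1,\dots,n\}}\big[\log\mathrm{vol}(\pi_JA)+|J|\,t\big].
$$

The empty set $J$ contributes zero. The function $f_A$ is nonnegative and convex.

**Lemma 5.** *(a) Suppose that every section of $A$ obtained by fixing some, or none, of the coordinates has at most $b$ components. Then $A$ is covered by $4^nb\,e^{f_A(t)}$ cubes of side $e^{-t}$.*

*(b) Let $B\subset[-1,1]^n$ be semialgebraic and $\delta$ small. Apart from a remainder of volume at most $\delta(\log1/\delta)^{C'}$, it splits into at most $(\log1/\delta)^{C'}$ pieces $U$ of complexity at most $C'$ such that*

$$\mathrm{vol}(U\cap\text{cube})\le2^n\,\mathrm{vol}(B)\,e^{-f_U(t)}$$

*for every $t$ and every cube of side $e^{-t}$. The constant $C'$ depends only on the complexity of $B$.*

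*Proof.* (a) Translate a grid of mesh $e^{-t}$ at random. For each closed grid cube that meets $A$, take a face of least dimension that meets $A$. The relative interior of this face contains a whole component of the section of $A$ by the flat spanned by the face. Each component is used by at most $2^n$ cubes. On average, the number of grid flats that fix the coordinates in $J$ and meet $A$ is $\mathrm{vol}(\pi_JA)e^{|J|t}$. Sum over $J$.

(b) Fix an ordering of the coordinates. Sort the points of $B$ by the dyadic size of the length of their fiber in the last coordinate, discarding fibers shorter than $\delta$. Project each class along that coordinate and repeat. Fiber length is a semialgebraic function, so the classes have bounded complexity. Later splittings do not cut earlier fibers.

Each final class $V$ therefore has numbers $\ell_1,\dots,\ell_n$ such that all its fibers in the $j$th coordinate, after projection onto the first $j$ coordinates, have length in $(\ell_j,2\ell_j]$. If $J$ consists of the first $i$ coordinates, Fubini's theorem gives

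$$
\mathrm{vol}(V\cap\text{cube})\le e^{-it}\prod_{j>i}2\ell_j,\qquad \mathrm{vol}(B)\ge\mathrm{vol}(\pi_JV)\prod_{j>i}\ell_j .
$$

Let the pieces $U$ be the common refinement over all $n!$ orderings. For each $J$, apply these inequalities to an ordering that begins with $J$, and use $U\subset V$. ∎

### Convexity of the entropy curve

Fix $0<\alpha_1<\alpha_2<\alpha_3<1/2$ and put $\rho=\lambda^{-\alpha_1/2}$. We choose a small $\eta>0$, then an integer $p$, and then let $\lambda\to\infty$. Set $m=\lfloor\eta L\rfloor$ and $T=pm$, with $\eta$ small enough that

$$\Gamma^{3k+6}\le\rho^{-1/2},\qquad\sigma\Gamma^{8}\le\lambda^{-\alpha_3}.$$

The fixed Taylor degree $r=\lceil5/\alpha_1\rceil$ gives $\delta'\le\sigma^2$ in Lemma 4. Constants $C_p$ and $O(\cdot)$ terms may depend on these choices, but $C$ does not. We will approximate $Th(\varepsilon)$, for $\sigma\Gamma^4\le\varepsilon\le\rho^2$, by a convex function of $\log(1/\varepsilon)$.

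**Step 1: kicks that leave the photon record unchanged.** Condition on an initial state with $\|z_0\|\le R_0$ that lies within $\sigma L^4$ of a list point $c_0$. All other initial states count as exceptional.

Define an auxiliary loop as follows. At time $jm$, for $0\le j\le p$, add $\sigma\Gamma^{-1}\xi_j$ to the state, where $\xi_j$ is an independent standard Gaussian vector in the range of $\Pi_j$. Let $u_j$ be the state after this kick, and put $y_j=\Pi_j(u_j-c_j)$. Round $y_j$ to a point $\hat y_j$ of a grid of mesh $\rho\Gamma^{-2}$, and set $c_{j+1}=g(c_j+\hat y_j)$.

Fix the coordinates of the $\xi_j$. Since $\sqrt\Phi$ is 1-Lipschitz, the photon rates $\Lambda,\Lambda'$ of the two loops satisfy, for every common photon record,

$$\int(\sqrt\Lambda-\sqrt{\Lambda'})^2dt\le b:=\Gamma^{-2}\Big(\sum_j|\xi_j|\Big)^2 .$$

The geometric mean of the two point-process likelihoods is the likelihood for rate $\sqrt{\Lambda\Lambda'}$, multiplied by $\exp[-\frac12\int(\sqrt\Lambda-\sqrt{\Lambda'})^2dt]$. The Hellinger affinity is thus at least $e^{-b/2}$, and the total variation distance is at most $\sqrt b$. We can therefore couple the loops so that their records on $[0,T]$ agree with probability $1-O(1/\Gamma)$.

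With probability $1-O(L^{-5})$, the kicks total less than $\sigma$ and the auxiliary loop is a $\delta_0$-orbit. Then $\|u_{j+1}-g(u_j)\|\le\sigma\Gamma^2$. Induction with (6) gives $\|u_j-c_j\|\le\rho$, because

$$\|u_{j+1}-c_{j+1}\|\le\sigma\Gamma^2+\sqrt k\,\rho/\Gamma+4\rho\Gamma^{-10}\le\rho .$$

**Step 2: a density bound.** Condition on the history through the $j$th kick, suppose that $\|u_j-c_j\|\le\rho$, and restart time at zero. Between photons, $F^{m-t}(z_t)$ has derivative $-\Phi(v(t))DF^{m-t}(z_t)K$. At a photon it jumps by $\lambda^{-1}DF^{m-t}(z_{t-})K+O(\Gamma^2\lambda^{-2})$. Before the next kick, therefore,

$$
z_m-g(u_j)=\frac1\lambda\int_0^mDF^{m-t}(z_{t-})K\,dM(t)+O\big(\Gamma^2\lambda^{-2}N(0,m]\big).
$$

Compare this with

$$W=\frac1\lambda\int_0^mDF^{m-t}(F^tc_j)K\,d\tilde M(t),$$

where $\tilde M$ is a compensated Poisson process of deterministic rate $\lambda\Phi((F^tc_j)(0))$. Couple it to $M$ by thinning a common planar Poisson process.

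The root mean square of $\|z_t-F^tc_j\|$ is at most $C\Gamma\rho$. By the martingale isometry, changing the integrand costs at most $C\sigma\sqrt m\,\Gamma^3\rho$, and changing the rate costs at most $C\sigma\Gamma(m\Gamma\rho)^{1/2}$. Hence

$$
\mathbb E\|z_m-g(u_j)-W\|\le\sigma\rho^{1/2}\Gamma^4. \tag{9}
$$

Let $\Sigma_j$ be the covariance of $\Pi_{j+1}W+\sigma\Gamma^{-1}\xi_{j+1}$. It depends only on $c_j$ and $c_{j+1}$, and its eigenvalues lie between $\sigma^2\Gamma^{-2}$ and $\sigma^2\Gamma^3$.

The jumps of $W$ are at most $\|K\|\Gamma/\lambda$, and $1-\cos x\ge x^2/3$ for $|x|\le1$. The characteristic function of this random vector therefore has modulus at most $e^{-\theta^T\Sigma_j\theta/3}$ for $|\theta|\le\lambda/(\|K\|\Gamma)$. For larger $\theta$, the Gaussian factor contributed by the kick has integral $o(1)$. By Fourier inversion, the density is at most $C(\det\Sigma_j)^{-1/2}$.

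The density of the kick is $C(\Gamma/\sigma)^{k+1}$-Lipschitz. Restoring the error (9) thus changes the density by at most $C\sigma^{-k}\Gamma^{k+5}\rho^{1/2}\le(\det\Sigma_j)^{-1/2}$. We conclude that

$$
y_{j+1}\text{ has conditional density at most }C(\det\Sigma_j)^{-1/2}. \tag{10}
$$

By (9) and Markov's inequality, with probability $1-O(L^{-2})$ we also have

$$
\big|\Sigma_j^{-1/2}\Pi_{j+1}(u_{j+1}-g(u_j))\big|\le L^2. \tag{11}
$$

**Step 3: reduction to semialgebraic sets.** Given $c_0$, the itinerary $\omega=(\hat y_0,\dots,\hat y_p)$ determines all $c_j$, $\Sigma_j$ and $Z_j(\cdot)$. Let $B_\omega$ be the set of $y$ that round to $\omega$ and satisfy $|y_j|\le\rho$ and

$$
\big|\Sigma_j^{-1/2}\big(Z_{j+1}(y)-P_j(Z_j(y))\big)\big|\le L^2+1,\qquad0\le j<p.
$$

Its complexity is at most $C_p$, independently of $\lambda$. Lemma 4, with $\delta=\sigma\Gamma^2$, gives $\|g(u_j)-P_j(Z_j)\|\le\sigma/\Gamma$. Together with (11), this places the actual $y$ in $B_\omega$.

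The first kick bounds the density of $y_0$ by $\lambda^k$. By (10), on the event that the itinerary is $\omega$ and all $\|u_j-c_j\|\le\rho$, the density of $y$ given $z_0$ is at most

$$D_\omega=\lambda^k\prod_{j<p}C(\det\Sigma_j)^{-1/2}.$$

Given the earlier coordinates, the $j$th constraint confines $y_{j+1}$ to an ellipsoid of volume at most $CL^{2k}(\det\Sigma_j)^{1/2}$. Integrating over $y_p,y_{p-1},\dots$ in turn gives $\sum_\omega D_\omega\mathrm{vol}(B_\omega)\le\lambda^k(CL^{2k})^p$. Consequently,

$$Q(\omega)=\lambda^{-k-1}D_\omega\,\mathrm{vol}(B_\omega)\quad\text{satisfies}\quad\sum_\omega Q(\omega)\le1 .$$

Split each $B_\omega$ by Lemma 5(b). Both $D_\omega$ and the number of nonempty $B_\omega$ are at most $\lambda^{C_p}$. Taking the cutoff to be a sufficiently large power of $1/\lambda$ makes the probability of the remainders $O(L^{-2})$, with at most $L^{C_p}$ pieces for each $\omega$.

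Let $\mathcal G$ be the event that none of the exceptions in Steps 1–3 occurs. It has probability $1-O(L^{-2})$. On $\mathcal G$, let $U$ be the piece containing $y$. Define

$$
\Psi(t)=\mathbb E\big[\mathbf 1_{\mathcal G}\big(-\log Q(\omega)+f_U(t)\big)\big].
$$

This is an average of convex functions, so it is convex.

**Step 4: upper bound.** On $\mathcal G$, record $c_0$, $\omega$, $U$, and a cube of side $\varepsilon\Gamma^{-3}$ containing $y$ from the cover in Lemma 5(a). Off $\mathcal G$, record the counts exactly.

Two realizations in $\mathcal G$ with the same label have initial distance $O(\sigma L^4)$. By (8), all their distances $\Delta_j$ are at most $2\sqrt k\,\varepsilon\Gamma^{-2}+4\sigma\Gamma^2$. Their samples therefore agree to within $\varepsilon$.

Naming $c_0$ costs $CL$. Coding $\omega$ with the weights $Q$ costs $-\log Q(\omega)$. Naming the piece costs $C_p\log L$, and naming the cube costs $f_U+C_p$. The exceptional event costs $O(1)$. Thus

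$$
Th(\varepsilon)\le\Psi\big(\log(\Gamma^3/\varepsilon)\big)+CL. \tag{12}
$$

**Step 5: lower bound.** Fix $z_0$ and a vector $\hat x$, and consider the realizations in $\mathcal G$ with $\|X-\hat x\|_\infty\le\varepsilon$. By Lemma 3, their states $u_j$ agree to within $C\varepsilon$, which is much less than the rounding mesh. Given the earlier roundings, $\hat y_j$ has at most $2^k$ possible values. So there are at most $2^{k(p+1)}$ itineraries, and each confines $y$ to a cube of side $\Gamma\varepsilon$.

Put $t=\log(1/(\Gamma\varepsilon))$ and $\psi=\mathbf 1_{\mathcal G}(-\log Q(\omega)+f_U(t))$. Summing over these itineraries and their pieces, Lemma 5(b) gives

$$
\mathbb E\big[e^\psi\mathbf 1_{\|X-\hat x\|_\infty\le\varepsilon}\mid z_0\big]\le1+\sum_{\omega,U}\frac{D_\omega\,\mathrm{vol}(U\cap\text{cube})\,e^{f_U(t)}}{Q(\omega)}\le\lambda^{k+2}. \tag{13}
$$

Now take any label $\mathcal L$ at resolution $\varepsilon$ for $n$ consecutive blocks of length $T$. The chain rule for mutual information gives

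$$
H(\mathcal L)\ge\sum_{i=1}^n I(\mathcal L;\ \text{photons in block }i\mid\text{all earlier photons}).
$$

Given the earlier photons, block $i$ is the loop started from a known state, and $\mathcal L$ specifies a vector $\hat x$ within $\varepsilon$ of its samples. Generate the auxiliary loop from the block's record and initial state, conditionally independently of $\mathcal L$. This leaves the mutual information unchanged.

Apply the Donsker–Varadhan inequality $I(A;B)\ge\mathbb E\,\chi-\log\mathbb E_{P_A\otimes P_B}e^\chi$, with $\chi=\psi$ when $\|X-\hat x\|_\infty\le\varepsilon$ and $\chi=-\infty$ otherwise. By (13) and stationarity, each term of the sum is at least $\Psi(t)-(k+2)L$. Letting $n\to\infty$ gives

$$
Th(\varepsilon)\ge\Psi\big(\log(1/(\Gamma\varepsilon))\big)-CL. \tag{14}
$$

**Step 6: conclusion.** Write $\alpha_2=\theta\alpha_1+(1-\theta)\alpha_3$. Equations (12) and (14) and the convexity of $\Psi$ yield

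$$
h(\lambda^{-\alpha_2})\le\theta\,h(\lambda^{-\alpha_1-4a\eta})+(1-\theta)\,h(\lambda^{-\alpha_3-4a\eta})+\frac{C}{p\eta}.
$$

Let $\lambda\to\infty$ along the subsequence, then $p\to\infty$, and then $\eta\to0$. We obtain

$$\mathcal E(\alpha_2)\le\theta\mathcal E(\alpha_1+)+(1-\theta)\mathcal E(\alpha_3+).$$

The right-continuous version of $\mathcal E$ is therefore convex, hence continuous, and by monotonicity it equals $\mathcal E$. Monotone functions that converge to a continuous function do so locally uniformly. This proves part 1.

### The intercept

It remains to show that little entropy lies between a small fixed resolution and $\lambda^{-\alpha}$ when $\alpha$ is small. For finite-dimensional smooth maps, such control comes from Yomdin's theory [9, 10]. We give a direct argument for the loop.

Let $\ell=\log(1/\varepsilon)$ lie between a large constant and a small multiple of $L$. Now set $m=\lfloor\ell/(20a)\rfloor$, and let $T=pm$ be the largest multiple of $m$ not exceeding $\min(\ell^{5/4},L/4)$. Then $T/\ell$ is large, $p^3\le C\ell$, and $\delta:=e^{-T}\ge\Gamma\delta_0$.

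Consider the $\delta_0$-orbits on $[-T,4T]$ whose samples lie in a given set of diameter $\varepsilon$. Use one of them to define $c_j=z_{jm}$ for $0\le j\le4p$. By Lemma 3, the corresponding states $u_j$ of all the others lie within $\rho=C\varepsilon$ of $c_j$.

Apply Lemma 4 with Taylor degree $r=p$, for which $\delta'\le\Gamma^{-p}\le\delta$. It gives $\|u_j-Z_j\|\le5\delta$ for $j\ge p$, and places $y$ in

$$
A=\Big\{y:\ \|Z_j-c_j\|\le3\rho\ \ (0\le j\le4p),\quad\|Z_{j+1}-P_j(Z_j)\|\le3\delta\ \ (p\le j<4p)\Big\}.
$$

Let $A'$ be the projection of $A$ onto $(y_{2p},\dots,y_{4p})$.

For $y\in A$ and $j\ge p$, we have $\|Z_{j+1}-g(Z_j)\|\le4\delta$. Interpolating by $F^1$ and applying Lemma 2 covers $A'$ by $e^{CT}$ cubes of side $24\delta$. Also, $A'$ lies in a unit cube. Hence

$$
\log\mathrm{vol}(\pi_JA')+4|J|\ell\le\min\big(4|J|\ell,\ CT-|J|T/2\big).
$$

The second expression is negative once $|J|>2C$, so $f_{A'}(4\ell)\le C\ell$.

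By Milnor's bound [19], a subset of $\mathbb R^n$ defined by nonstrict polynomial inequalities whose degrees sum to $D$ has at most $(D+2)^n$ components. For $A$ and its sections, $n\le5kp$ and $D\le Cp^{4p+1}$. Projection cannot increase the number of components. Lemma 5(a) therefore covers $A'$ by $e^{C\ell+Cp^3}\le e^{C\ell}$ cubes of side $\varepsilon^4$.

By (8), two orbits with coordinates in the same cube have $\Delta_j\le\varepsilon^3$ for $j\ge3p$. Their samples on $[3T,4T]$ then agree to within $\varepsilon^2$.

Thus a label at resolution $\varepsilon$ can be refined to one at resolution $\varepsilon^2$ at a cost of $C\ell$ per block of length $T$. Including the exceptional event in (7),

$$
h(\varepsilon^2)\le h(\varepsilon)+C\big(\ell^{-1/4}+\ell/L\big)+O(L^{-4}).
$$

Sum this inequality over $\ell,2\ell,4\ell,\dots$ until $\alpha L$ is passed. There are $O(\log L)$ terms, and both main sums are geometric. For small fixed $\varepsilon$ and $\alpha$,

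$$
\limsup_\lambda h(\varepsilon)\le\mathcal E(\alpha)\le\liminf_\lambda h(\varepsilon)+C\big(\log(1/\varepsilon)\big)^{-1/4}+C\alpha ,
$$

where the left inequality is monotonicity. This proves the equality in part 2.

The last step is Kifer's argument [5]. For fixed $d$, the vector $(X_1,\dots,X_d)$ converges in law to the window averages of the deterministic intensity under $\nu$. Partition a neighborhood of $[0,1]$ into finitely many intervals of length at most $\varepsilon$, with endpoints of zero limiting probability. Samples outside this neighborhood have probability $O(1/\lambda)$ and contribute $o(1)$ entropy.

Therefore $\limsup_\lambda h(\varepsilon)$ is at most the $d$-step entropy of the corresponding partition under $\nu$, divided by $dw$. As $d\to\infty$, this tends to a number at most $h_{ks}(\nu)$. The theorem is proved. ∎

## Discussion

The theorem restricts how a photon-counting loop can pass from noise to chaos. At high photon rate, its entropy curve cannot rise and then level off again anywhere above the shot-noise scale. A plateau extending over a power of the photon rate must continue to macroscopic resolution, and its height is a lower bound on the entropy of the deterministic system. If the deterministic loop has zero topological entropy, then $\mathcal E(0+)=0$ and $\mathcal E(\alpha)/\alpha$ is nondecreasing. In such a loop, doubling the number of resolved bits must at least double the limiting entropy rate.

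The width of the plateau matters. Locally uniform convergence implies that $h(\lambda^{-\alpha}/B)-h(\lambda^{-\alpha})\to0$ for every fixed $B$, whether or not the loop is chaotic. Flatness over a fixed number of decades is therefore automatic in this limit. The informative quantity is the intercept in (5).

Ref. 3 uses Pesin's formula to equate $h_{ks}$ with the sum of the positive Lyapunov exponents. The corollary turns that premise into a consequence of an observed plateau. Ruelle's inequality, valid for $C^1$ maps with compact derivative on a compact invariant set [20], bounds $h_{ks}(\nu)$ above by the $\nu$-average of this sum. If a plateau of $\mathcal E$ has that height, the upper and lower bounds coincide, and Pesin's formula holds for $\nu$.

Our results are asymptotic, and we give no error bound at the photon rates of the experiment. We do not prove that its parameters are chaotic, or that $\mathcal E(0+)=h_{ks}(\nu)$ in general. Convexity is proved for contiguous windows, while sparser sampling is covered by the weaker bound (5) with $q>1$. The model omits dead time and dark counts, and the entropies are Shannon rates rather than min-entropies.

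For the designer of a random number generator, the theorem separates two contributions to the entropy harvested above the shot-noise scale. The part $\mathcal E(0+)$ is available at fixed resolution and is backed by deterministic chaos. The remainder, $\mathcal E(\alpha)-\mathcal E(0+)$, requires a resolution that improves with the photon rate. Two entropy measurements bound the first part from below without a reconstruction of the attractor or a calculation of Lyapunov exponents.
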